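\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\def\ZE{{\mathbb Z}}
\def\RE{{\mathbb R}}
\def\CX{{\mathbb C}}
\def\FF{{\mathbb F}_2}
\def\eps{\varepsilon}
\def\half{{\textstyle\frac12}}
\def\quart{{\textstyle\frac14}}
\let\phi=\varphi
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thrm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{Isospectral manifolds and special Riemannian holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two compact 7-manifolds with holonomy $G_2$ which have the same
spectrum for every natural elliptic operator, twisted by any flat bundle, but
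are not homotopy equivalent. They are two resolutions of one flat orbifold,
and their corresponding proper covering spaces are isometric. The two
manifolds are distinguished by the action of the fundamental group on the
integral cohomology ring of the universal cover.
\end{abstract}

\maketitle

This paper shows that the spectrum of a compact Riemannian manifold with
holonomy $G_2$ does not determine its homotopy type. Compact manifolds with
this holonomy were first obtained by Joyce~\cite{joyce,joyce-book}, who resolved
flat orbifolds. Kovalev~\cite{kovalev} introduced the twisted connected sum,
and Corti, Haskins, Nordstr\"om and Pacini~\cite{CHNP} used it to produce
very many more. With so many examples available, one needs ways of telling
them apart. The Betti numbers are the multiplicities of the zero eigenvalue of
the Hodge Laplacian, and the finer invariant $\bar\nu$ of Crowley, Goette and
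Nordstr\"om~\cite{CGN} is made from the $\eta$-invariants of two Dirac
operators. The spectra of natural operators also give the particle masses in
the Kaluza--Klein reduction of supergravity on a $G_2$-manifold. So it is
reasonable to ask whether all these spectra together determine the manifold.

Our main result, Theorem~\ref{main}, says that they do not. We find
$G_2$-manifolds $M_1$ and $M_2$, both with fundamental group $\ZE_2^2$ and
Betti numbers $b_2=3$, $b_3=16$, on which every natural operator has the same
spectrum. This remains true after twisting by arbitrary flat unitary bundles.
As the gluing parameter tends to zero, the two manifolds converge to the same
flat orbifold. Nevertheless, they are not homotopy equivalent.

Isospectral manifolds have a long history, beginning with Milnor's flat
tori~\cite{milnor}. Ikeda~\cite{ikeda} found isospectral lens spaces which
are not homotopy equivalent, and Lauret, Miatello and Rossetti~\cite{LMR}
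found strongly isospectral flat manifolds with different cohomology rings.
Closer to special holonomy, V\'asquez~\cite{vasquez} gave isospectral nearly
K\"ahler manifolds. All of these are locally homogeneous, whereas a compact
manifold with holonomy $G_2$ has no local Killing fields. We know of no earlier
example with holonomy~$G_2$.

The equality of the spectra comes from the method of Sunada~\cite{sunada},
and the metrics come from Joyce's existence theorem, in the equivariant form
recorded by Dwivedi, Platt and Walpuski~\cite{DPW}. Both are recalled
in~\S\ref{synopsis}. To combine them we need a finite group of symmetries of a
$G_2$-manifold, with two suitable subgroups that act freely. Such a group is
found in~\S\ref{orbifold}. The two subgroups are interchanged by a further
symmetry of the orbifold, so the resolution has to be chosen to break that
symmetry. This is done in~\S\ref{7mfd}. It then remains to detect the
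difference topologically. We do so in~\S\ref{lattice} and~\S\ref{types}, by
determining which half-sums of exceptional divisors are integral classes. The
use of branched double covers for this purpose is modelled on Nikulin's
treatment of Kummer surfaces~\cite{nikulin}.

We should be plain about the scope of the result. The central problems left
open by \cite{joyce} and~\cite{kovalev} are to decide which compact 7-manifolds
admit holonomy $G_2$ and whether there are only finitely many. We do not solve
either, and the theorem below is a more modest contribution than those two
constructions.

\section{Torsion-free $G_2$-structures and their spectra}
\label{synopsis}

We collect here the known results that will be used. The general reference for
$G_2$-geometry is~\cite{joyce-book}.

Write $\RE^7=\CX^3\times\RE$, with coordinates $w_i=x_i+\sqrt{-1}\,y_i$ and~$z$.
The index $i$ is always read modulo~3. The group $G_2$ is the stabilizer of
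the 3-form
\begin{equation}\label{phi0}
\begin{split}
\phi_0&=\sum_i dx_i\wedge dy_i\wedge dz+\im(dw_1\wedge dw_2\wedge dw_3)\\
&=\sum_i dx_i\wedge dy_i\wedge dz+\sum_i dy_i\wedge dx_{i+1}\wedge dx_{i+2}
-dy_1\wedge dy_2\wedge dy_3 .
\end{split}
\end{equation}
A $G_2$-structure on a 7-manifold is a 3-form $\phi$ modelled on $\phi_0$ at
each point. It determines a metric, an orientation and a spin structure, and
it is called torsion-free if $d\phi=0$ and $d{*}\phi=0$. On a compact manifold,
the metric of a torsion-free $G_2$-structure has holonomy exactly $G_2$ if and
only if the fundamental group is finite (\cite{joyce}, II, Proposition~1.1.1).
In that case we speak of a \emph{$G_2$-manifold}.

Every unitary representation of $G_2$ defines a vector bundle on a
$G_2$-manifold. By a \emph{natural operator} we mean a self-adjoint elliptic
differential operator on such a bundle which is given by a universal
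expression in the Levi--Civita connection, the curvature and its covariant
derivatives, with $G_2$-invariant coefficients. Examples are the Hodge and
Lichnerowicz Laplacians, the odd signature operator, and the Dirac operator on
spinors or on spinor-valued 1-forms. A natural operator commutes with every
diffeomorphism preserving~$\phi$, and it can be twisted by any flat unitary
bundle.

\begin{defi}
Two compact $G_2$-manifolds are \emph{strongly isospectral} if each natural
operator has the same eigenvalues, with the same multiplicities, on both.
\end{defi}

The following is a form of Sunada's theorem~\cite{sunada}. The proof is short,
so we include it.

\begin{prop}\label{sunada}
Let a finite group $G$ act on a compact $G_2$-manifold $(M,\phi)$,
preserving~$\phi$, and let $H_1,H_2\subset G$ be subgroups which act freely.
Suppose that $\theta:H_1\to H_2$ is an isomorphism such that $\theta(h)$ is
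conjugate to $h$ in~$G$ for each $h\in H_1$. Then $M/H_1$ and $M/H_2$ are
strongly isospectral. Moreover, if $\chi$ is a unitary representation of $H_2$,
then each natural operator has the same spectrum on $M/H_1$, twisted by
$\chi\circ\theta$, as on $M/H_2$, twisted by~$\chi$.
\end{prop}
\begin{proof}
An eigenspace $V$ of a natural operator on $M$ is a finite-dimensional
representation of~$G$. The multiplicity of its eigenvalue for the twisted
operator on $M/H_2$ is
$$
\dim(V\otimes\chi)^{H_2}=\frac1{|H_2|}\sum_{h\in H_1}
\tr(\theta(h)|_V)\,\tr\chi(\theta(h)).
$$
Since $\tr(\theta(h)|_V)=\tr(h|_V)$, this equals
$\dim(V\otimes(\chi\circ\theta))^{H_1}$, the multiplicity on~$M/H_1$.
\end{proof}

We next describe the simplest case of Joyce's construction. Let a finite group
$\Gamma$ act on $T^7=\RE^7/\ZE^7$, preserving~$\phi_0$. Assume that the singular
set of $T^7/\Gamma$ is a disjoint union of flat 3-tori~$S$, each with a
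neighbourhood isometric to $S\times B/\{\pm1\}$, where $B\subset\RE^4$ is a
ball. On this neighbourhood
$$
\phi_0=\lambda_1\wedge\lambda_2\wedge\lambda_3+\sum_{k=1}^3\lambda_k\wedge\omega_k ,
$$
where $\lambda_1,\lambda_2,\lambda_3$ is a parallel orthonormal coframe on $S$
and $\omega_1,\omega_2,\omega_3$ is a constant hyper-K\"ahler triple
on~$\RE^4$.

Suppose that a parallel unit 1-form $\lambda_S$ has been chosen, up to sign, on
each~$S$. We call these choices \emph{resolution data}. Take
$\lambda_1=\lambda_S$, and let $I$ be the orthogonal complex structure on
$\RE^4$ with K\"ahler form~$\omega_1$. Blowing up the singular point of
$B/\{\pm1\}$ with respect to $I$, for each~$S$, gives a smooth compact
manifold $M$ and a map $M\to T^7/\Gamma$. The preimage of $S$ is
$E_S=S\times\CX P^1$, and its normal bundle is pulled back from
$\mathcal O(-2)$. Replace the K\"ahler potential of $\omega_1$ by a radial
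function which is equal to the Eguchi--Hanson potential of scale $t$ near the
origin and to the flat potential near $\partial B$, and leave
$\omega_2,\omega_3$ as they are. For small $t>0$ this defines a closed
$G_2$-structure $\tilde\phi_t$ on~$M$.

Reversing the sign of $\lambda_S$ reverses the signs of $I$ and $\omega_1$, so
it changes neither $M$ nor~$\tilde\phi_t$. Therefore, if the same cut-off is
used for all~$S$, an automorphism of $(T^7/\Gamma,\phi_0)$ which preserves the
resolution data lifts to a diffeomorphism of $M$ preserving~$\tilde\phi_t$.

\begin{thrm}[\cite{joyce}; \cite{joyce-book}, Ch.~11; \cite{DPW}, \S2]
\label{joyce}
For every sufficiently small $t>0$ there is a torsion-free $G_2$-structure
$\phi_t$ on $M$, cohomologous to $\tilde\phi_t$, and
$\|\phi_t-\tilde\phi_t\|_{C^0}\to0$ as $t\to0$. If a finite group acts on
$T^7/\Gamma$, preserving $\phi_0$ and the resolution data, then $\phi_t$ may be
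taken invariant under its lifted action on~$M$.
\end{thrm}

The reason for the last assertion is that Joyce obtains $\phi_t$ as the limit
of a sequence $\tilde\phi_t+d\eta_j$. Each $\eta_j$ is the unique solution,
orthogonal to the harmonic forms, of a Poisson equation built from
$\eta_{j-1}$ and the invariant gluing data.

\section{A flat orbifold and its symmetries}
\label{orbifold}

For $i=1,2,3$, define an involution $\alpha_i$ of $\RE^7$ by
\begin{equation}\label{alpha}
x_i\mapsto -x_i,\qquad y_{i+1}\mapsto -y_{i+1},\qquad
y_{i+2}\mapsto \half-y_{i+2},\qquad z\mapsto -z,
\end{equation}
with $x_{i+1}$, $x_{i+2}$ and $y_i$ unchanged. Each $\alpha_i$ preserves every
monomial in~\eqref{phi0}. On $T^7$ the $\alpha_i$ commute, and they generate a
group $\Gamma\cong\ZE_2^3$. This is a group of the kind studied
in~\cite{joyce}, with the translation parts chosen to have a cyclic symmetry.

Let $\sigma(w_1,w_2,w_3,z)=(w_3,w_1,w_2,z)$. For $X=(X_1,X_2,X_3)\in\FF^3$ and
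$Z\in\FF$, let $v(X,Z)$ be the translation of $T^7$ given by
\begin{equation}\label{v}
x_i\mapsto x_i+\half X_i,\qquad y_i\mapsto y_i+\half X_i,\qquad
z\mapsto z+\half Z .
\end{equation}
These maps preserve $\phi_0$. The translations commute with $\Gamma$, and
$\sigma\alpha_i\sigma^{-1}=\alpha_{i+1}$. Conjugation by $\sigma$ acts on $X$
by $e_i\mapsto e_{i+1}$, where $e_1,e_2,e_3$ is the standard basis of~$\FF^3$.
Thus $\sigma$ and the $v(X,Z)$ generate a group $G\cong\ZE_2^4\rtimes\ZE_3$ of
order 48 which acts on~$T^7/\Gamma$.

\begin{lemma}\label{fixed}
(i) The only non-trivial elements of $\Gamma$ with fixed points on $T^7$ are
$\alpha_1,\alpha_2,\alpha_3$.

(ii) If $X\neq(0,0,0)$ and $X\neq(1,1,1)$, then $v(X,Z)$ has no fixed points on
$T^7/\Gamma$.
\end{lemma}
\begin{proof}
For $\gamma\in\Gamma$, the map $v(X,Z)\gamma$ acts on each coordinate $\xi$ by
$\xi\mapsto\pm\xi+c$, with $c\in\{0,\half\}$. It has a fixed point if and only
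if $c=0$ for every coordinate on which the sign is~$+$. These coordinates, and
the corresponding values of $2c$ modulo~2, are as follows.
$$
\begin{array}{c|c|c}
\gamma&\text{coordinates with sign }+&2c\\ \hline
1&\text{all}&(X,\,X,\,Z)\\
\alpha_i&x_{i+1},\ x_{i+2},\ y_i&(X_{i+1},\,X_{i+2},\,X_i)\\
\alpha_{i+1}\alpha_{i+2}&x_i,\ y_i,\ z&(X_i,\,X_i+1,\,Z)\\
\alpha_1\alpha_2\alpha_3&y_1,\ y_2,\ y_3&(X_1+1,\,X_2+1,\,X_3+1)
\end{array}
$$
The entry in the third row never vanishes. The entry in the fourth row vanishes
only for $X=(1,1,1)$, and those in the first two rows can vanish only for
$X=0$. This proves (ii), and (i) is the case $X=0$, $Z=0$.
\end{proof}

By (i), the fixed sets of the three $\alpha_i$ are disjoint. The fixed set of
$\alpha_i$ consists of the 16 tori on which
$$
x_i,\ z,\ y_{i+1}\in\{0,\half\},\qquad
y_{i+2}\in\{\quart,{\textstyle\frac34}\}.
$$
Among these four coordinates, $\alpha_{i+1}$ changes only the value of
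$y_{i+2}$, and $\alpha_{i+2}$ changes only the value of $y_{i+1}$. So
$\Gamma/\langle\alpha_i\rangle$ permutes the 16 tori freely, and the orbits are
represented by
\begin{equation}\label{tori}
S_i^{pq}=\{\,x_i=\half p,\ \ z=\half q,\ \ y_{i+1}=0,\ \ y_{i+2}=\quart\,\},
\qquad p,q\in\{0,1\}.
\end{equation}
We identify these twelve tori with the components of the singular set of
$T^7/\Gamma$. Each has a neighbourhood $S_i^{pq}\times B/\{\pm1\}$, as required
in~\S\ref{synopsis}.

Now put $u=v(e_1,0)$ and consider the following two subgroups of~$G$:
\begin{equation}\label{H}
\begin{split}
H_1&=\{\,1,\ u,\ v(e_2,1),\ v(e_1+e_2,1)\,\},\\
H_2&=\{\,1,\ u,\ v(e_3,1),\ v(e_1+e_3,1)\,\}.
\end{split}
\end{equation}

\begin{prop}\label{pair}
The groups $H_1$ and $H_2$ act freely on $T^7/\Gamma$. The isomorphism
$\theta:H_1\to H_2$ which matches their elements in the order listed
in~\eqref{H} takes each element to a conjugate in~$G$. The quotients of
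$T^7/\Gamma$ by $H_1$ and by $H_2$ are isomorphic as flat $G_2$-orbifolds.
\end{prop}
\begin{proof}
The first claim is Lemma~\ref{fixed}(ii). For the second, conjugation by
$\sigma$ takes $v(e_2,1)$ to $v(e_3,1)$, and conjugation by $\sigma^2$ takes
$v(e_1+e_2,1)$ to $v(e_1+e_3,1)$. For the last, consider the map
\begin{equation}\label{rho}
\rho(x_1,x_2,x_3,\,y_1,y_2,y_3,\,z)=
(-x_1,\ x_3,\ x_2,\ \ \quart-y_1,\ y_3+\quart,\ y_2+\quart,\ \ z).
\end{equation}
Its linear part is $(w_1,w_2,w_3,z)\mapsto(-w_1,w_3,w_2,z)$, which
preserves~$\phi_0$. Substituting into~\eqref{alpha} shows that, on $T^7$,
conjugation by $\rho$ fixes $\alpha_1$ and interchanges $\alpha_2$
and~$\alpha_3$. It also interchanges $X_2$ and $X_3$ in~\eqref{v}, and so takes
$H_1$ to~$H_2$.
\end{proof}

\section{The compact 7-manifolds}
\label{7mfd}

The cotangent space of $S_i^{pq}$ has the basis $dx_{i+1},dx_{i+2},dy_i$. We
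choose the resolution data
\begin{equation}\label{data}
\lambda=dx_{i+1}\quad\text{on } S_i^{pq}.
\end{equation}
The line spanned by $dx_{i+1}$ is preserved by $\Gamma$ and by translations,
and $\sigma$ carries the choice for $i$ to the choice for $i+1$. Hence $G$
preserves the resolution data. The map $\rho$ does not, because it interchanges
$dx_2$ and $dx_3$ on~$S_1^{pq}$.

From now on $M$ denotes the resolution of $T^7/\Gamma$ defined
by~\eqref{data}, and $\phi_t$ is a $G$-invariant torsion-free $G_2$-structure
on $M$ given by Theorem~\ref{joyce}. The map $M\to T^7/\Gamma$ is equivariant,
so $H_1$ and $H_2$ act freely on~$M$. We obtain two smooth compact 7-manifolds
$$
M_1=M/H_1,\qquad M_2=M/H_2,
$$
each with a torsion-free $G_2$-structure induced by~$\phi_t$.

\begin{thrm}\label{main}
For every sufficiently small $t>0$ the manifolds $M_1$ and $M_2$ have the
following properties.

(i) Both have holonomy exactly $G_2$, fundamental group $\ZE_2^2$, and Betti
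numbers $b_2=3$ and $b_3=16$.

(ii) They are strongly isospectral. There is an isomorphism
$\pi_1(M_1)\cong\pi_1(M_2)$ under which natural operators twisted by
corresponding flat unitary bundles are isospectral, and corresponding connected
covers of degree greater than one are isometric.

(iii) They are not homotopy equivalent.

As $t\to0$, both converge in the Gromov--Hausdorff sense to the same flat
orbifold.
\end{thrm}

The Betti numbers and part (iii) are dealt with in \S\ref{types}. For the other
assertions we need to know the fundamental group of~$M$.

Let $\hat\Gamma$ be the group of isometries of $\RE^7$ generated by $\ZE^7$ and
the maps~\eqref{alpha}. Write $\tau_\xi\in\hat\Gamma$ for the unit translation
in a coordinate~$\xi$. We call a non-trivial element of $\hat\Gamma$ with fixed
points a \emph{reflection}. Its fixed set is a 3-plane. In particular,
\begin{equation}\label{refl}
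r_i^{pq}=\tau_{x_i}^{\,p}\,\tau_z^{\,q}\,\alpha_i
\end{equation}
is the reflection in the 3-plane given by the equations~\eqref{tori}. Every
reflection is conjugate to one of these.

Let $E\subset M$ be the union of the twelve exceptional submanifolds
$E_i^{pq}=S_i^{pq}\times\CX P^1$. They have real codimension two.

\begin{lemma}\label{pi1}
One has $\pi_1(M\setminus E)=\hat\Gamma$, and a meridian of $E_i^{pq}$
represents the conjugacy class of~$r_i^{pq}$. The manifold $M$ is
simply-connected.
\end{lemma}
\begin{proof}
The manifold $M\setminus E$ is the quotient, by a free action of $\hat\Gamma$,
of the complement in $\RE^7$ of a locally finite union of disjoint planes of
codimension four. This complement is simply-connected. A meridian of the
exceptional curve in the blow-up of $\CX^2/\{\pm1\}$ lifts to a path in $\CX^2$
from a point to its negative. This proves the first sentence.

It follows that $\pi_1(M)$ is the quotient of $\hat\Gamma$ by the subgroup
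generated by all reflections. If $\xi$ is any one of the four coordinates
reversed by $\alpha_i$, then $\alpha_i$ and $\tau_\xi\alpha_i$ are both
reflections. Each of the seven coordinates is reversed by some~$\alpha_i$, so
the reflections generate~$\hat\Gamma$.
\end{proof}

Hence $\pi_1(M_j)=H_j\cong\ZE_2^2$. As this group is finite, the holonomy
is~$G_2$. The assertions about the spectra in Theorem~\ref{main}(ii) follow
from Propositions~\ref{sunada} and~\ref{pair}. A connected cover of $M_1$ of
degree greater than one is $M/K$, where $K\subset H_1$ has order 1 or~2. The
subgroups $K$ and $\theta(K)$ are conjugate in~$G$, so $M/K$ is isometric to
$M/\theta(K)$. Finally, by the $C^0$ estimate in Theorem~\ref{joyce}, $M_j$
converges to $(T^7/\Gamma)/H_j$ as $t\to0$, and these two orbifolds are
isometric by Proposition~\ref{pair}.

\section{The second cohomology of the universal cover}
\label{lattice}

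On the normal space of $S_i^{pq}$ we use the complex structure determined
by~\eqref{data}, with the sign as written there. It does not depend on $p$
or~$q$. It orients both the exceptional curve $\CX P^1$ and the normal bundle
of~$E_i^{pq}$. Let
$$
\eps_i^{pq}\in H^2(M,\ZE)
$$
be the image of the Thom class of this normal bundle. It takes the value $-2$
on its own exceptional curve and vanishes on the other eleven. The group
$H^2(M,\ZE)$ is torsion-free, by Lemma~\ref{pi1}, and we regard it as a lattice
in $H^2(M,\RE)$.

The real cohomology of $T^7/\Gamma$ is $H^*(T^7,\RE)^\Gamma$. The resolution
replaces each cone $B/\{\pm1\}$ by a disc bundle over $\CX P^1$ with the same
boundary, and this boundary is a rational homology sphere. So the
Mayer--Vietoris sequence gives (cf.~\cite{joyce-book}, Ch.~12)
\begin{equation}\label{cohom}
H^k(M,\RE)=H^k(T^7,\RE)^\Gamma\oplus
\bigoplus_{i,p,q}\eps_i^{pq}\cdot H^{k-2}(S_i^{pq},\RE).
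\end{equation}
The group $\Gamma$ acts on the seven coordinate 1-forms by its seven distinct
non-trivial characters. Therefore $H^2(T^7,\RE)^\Gamma=0$, and
$H^3(T^7,\RE)^\Gamma$ is spanned by the seven monomials in~\eqref{phi0}. In
particular, the twelve classes $\eps_i^{pq}$ form a basis of $H^2(M,\RE)$.

For $i=1,2,3$, let $V_i\subset H^2(M,\RE)$ be the span of the four classes
$\eps_i^{pq}$, and put
$$
\Lambda_i=V_i\cap H^2(M,\ZE).
$$
We show first that these three lattices are determined by the topology of~$M$.

\begin{prop}\label{blocks}
Every automorphism of the graded ring $H^*(M,\ZE)$ permutes
$\Lambda_1,\Lambda_2,\Lambda_3$.
\end{prop}
\begin{proof}
Distinct classes $\eps_i^{pq}$ have zero product, as they are supported in
disjoint sets. The normal bundle of $E_i^{pq}$ is pulled back from
$\mathcal O(-2)$, so $(\eps_i^{pq})^2$ is $-2$ times the Poincar\'e dual of the
torus $S_i^{pq}\times\{\text{point}\}\subset E_i^{pq}$. Here the torus is
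oriented so that its normal spaces have the complex orientation, and this
orientation is the same for all $p$ and~$q$.

The second summand in~\eqref{cohom}, for $k=3$, vanishes on this torus. Among
the seven monomials, only $dy_i\wedge dx_{i+1}\wedge dx_{i+2}$ has a non-zero
integral over it, and that integral does not depend on $p$ or~$q$. So the
Poincar\'e dual is a class $T_i\in H^4(M,\RE)$ depending only on~$i$, and
$T_1,T_2,T_3$ are linearly independent. We have shown that
$$
\Bigl(\sum_{i,p,q}a_i^{pq}\,\eps_i^{pq}\Bigr)^2=
-2\sum_i\Bigl(\sum_{p,q}(a_i^{pq})^2\Bigr)T_i .
$$
The squares of real classes of degree two thus fill the simplicial cone
generated by $-T_1,-T_2,-T_3$. The subspace $V_i$ consists exactly of those
classes whose square lies on the $i$th edge of this cone. A ring automorphism
permutes the edges, hence the $V_i$, and hence the~$\Lambda_i$.
\end{proof}

The coordinates $x_i$ and $z$ appear in the same way in~\eqref{tori}. The
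integral structure distinguishes them, because $z$ is reversed by all three
involutions and $x_i$ by only one.

\begin{prop}\label{basis}
The lattice $\Lambda_i$ has a basis consisting of the four classes
$$
f_i^{p,\pm}=\half\bigl(\eps_i^{p0}\pm\eps_i^{p1}\bigr),\qquad p\in\{0,1\}.
$$
\end{prop}
\begin{proof}
Evaluating on the exceptional curves shows that the coefficients of an element
of $\Lambda_i$, in the basis $\eps_i^{pq}$, lie in $\half\ZE$. So it is enough
to find the subsets $A\subset\{0,1\}^2$ for which
$\eps_A=\sum_{(p,q)\in A}\eps_i^{pq}$ is divisible by~2 in $H^2(M,\ZE)$. This
happens if and only if the reduction of $\eps_A$ in $H^2(M,\FF)$ is zero.
Consider the exact sequence
$$
H^1(M\setminus E,\FF)\longrightarrow H^2(M,M\setminus E;\FF)=\FF^{12}
\longrightarrow H^2(M,\FF).
$$
The first map evaluates a class on the twelve meridians. The second takes the
basis vectors to the reductions of the~$\eps_j^{pq}$. By Lemma~\ref{pi1}, we
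conclude that $\eps_A$ is divisible by~2 if and only if there is a homomorphism
$\chi:\hat\Gamma\to\FF$ such that
\begin{equation}\label{chi}
\chi(r_j^{pq})=1\quad\Longleftrightarrow\quad j=i\ \text{ and }\ (p,q)\in A .
\end{equation}

Suppose that $\chi$ exists, and take any $j\neq i$. By \eqref{refl}
and~\eqref{chi}, $\chi(\tau_z)=\chi(r_j^{01})-\chi(r_j^{00})=0$. It follows
that $\chi(r_i^{p0})=\chi(r_i^{p1})$. Hence $A$ is a union of pairs
$A_p=\{(p,0),(p,1)\}$.

Conversely, an element $g\in\hat\Gamma$ acts on the coordinate $x_i$ by
$x_i\mapsto(-1)^{s(g)}x_i+n(g)$, with $s(g)\in\FF$ and $n(g)\in\ZE$. Both $s$
and the reduction $\bar n$ of $n$ modulo~2 are homomorphisms to~$\FF$. They
vanish on $r_j^{pq}$ for $j\neq i$, whereas $s(r_i^{pq})=1$ and
$\bar n(r_i^{pq})=p$. So $\chi=\bar n$ satisfies~\eqref{chi} with $A=A_1$, and
$\chi=\bar n+s$ satisfies it with $A=A_0$.

Therefore $\Lambda_i$ is generated by the $\eps_i^{pq}$ together with
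$f_i^{0,+}$ and $f_i^{1,+}$. This is the lattice with the stated basis.
\end{proof}

It remains to compute the action of the translations.

\begin{prop}\label{action}
The translation $v=v(X,Z)$ acts on $H^2(M,\ZE)$ by
\begin{equation}\label{formula}
v^*\eps_i^{pq}=(-1)^{X_{i+2}}\;\eps_i^{\,p+X_i,\;q+Z},
\end{equation}
where the upper indices are added modulo~2. It preserves each $\Lambda_i$, and
it acts trivially on $\Lambda_i/2\Lambda_i$ if and only if $X_i=0$.
\end{prop}
\begin{proof}
The translation $v$ moves the torus $S_i^{pq}\subset T^7$ to a torus on which
$y_{i+1}=\half X_{i+1}$ and $y_{i+2}=\quart+\half X_{i+2}$. The element
\begin{equation}\label{back}
\gamma=\alpha_{i+2}^{X_{i+1}}\,\alpha_{i+1}^{X_{i+2}}\in\Gamma
\end{equation}
takes this torus to $S_i^{p+X_i,\,q+Z}$. So near these two singular components
the action of $v$ on $T^7/\Gamma$ is represented by $\gamma v$, which has the
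same linear part as~$\gamma$.

This linear part multiplies $dx_{i+1}$ by $(-1)^{X_{i+2}}$. As it preserves
$\phi_0$, it multiplies the K\"ahler form $\omega_1$ by the same sign. If the
sign is $+$, then $v$ is holomorphic on the blown-up normal spaces. If it is
$-$, then $v$ is anti-holomorphic on them and reverses the orientation of the
normal bundle of the exceptional curve. Since $v$ is an involution, this
gives~\eqref{formula}.

If $X_i=0$, then by~\eqref{formula} each basis vector $f_i^{p,\pm}$ is taken to
itself or to its negative. If $X_i=1$, then $f_i^{0,+}$ is taken to
$\pm f_i^{1,+}$, which is a different element of $\Lambda_i/2\Lambda_i$.
\end{proof}

\section{The topological types of $M_1$ and $M_2$}
\label{types}

We can now finish the proof of Theorem~\ref{main}.

\begin{proof}[The Betti numbers]
The number $b_k(M_j)$ is the average over $H_j$ of the trace on $H^k(M,\RE)$.
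The translations act trivially on $H^*(T^7,\RE)^\Gamma$, which contributes 0 to
$b_2$ and 7 to~$b_3$. The second summand in~\eqref{cohom} has dimension 12 for
$k=2$ and 36 for $k=3$. We claim that every non-trivial element of $H_j$ has
trace zero on it.

An element with $Z=1$ preserves none of the twelve singular components, so its
trace is zero. The only other non-trivial element is~$u$. It preserves none of
the components with $i=1$ and all of those with $i=2$ or $i=3$.
By~\eqref{formula},
\begin{equation}\label{u}
u^*=-1\ \text{ on } V_2,\qquad u^*=+1\ \text{ on } V_3 .
\end{equation}
So its trace on $H^2(M,\RE)$ is $-4+4=0$. By~\eqref{back}, $u$ acts on
$H^1(S_2^{pq},\RE)$ through $\alpha_3$ and on $H^1(S_3^{pq},\RE)$ through
$\alpha_2$. The trace is $-1$ in both cases, so the trace of $u$ in degree
three is $4-4=0$. Therefore
$$
b_2(M_j)=12/4=3,\qquad b_3(M_j)=7+36/4=16 .\qedhere
$$
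\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
By Proposition~\ref{action}, the group $H_j$ acts trivially on
$\Lambda_i/2\Lambda_i$ if and only if $X_i=0$ for all its elements. We see
from~\eqref{H} that, for each~$j$, exactly one of the three lattices has this
property. It is $\Lambda_3$ for $H_1$, and $\Lambda_2$ for~$H_2$.

The group $H_1$ fixes a non-zero vector in $\Lambda_3$. Indeed,
by~\eqref{formula}, $u$ acts trivially on $\Lambda_3$ and $v(e_2,1)$ takes
$\eps_3^{pq}$ to $-\eps_3^{p,q+1}$, so $\eps_3^{00}-\eps_3^{01}$ is fixed. On
the other hand, $H_2$ fixes no non-zero vector in $\Lambda_2$, because it
contains $u$, which acts there as~$-1$ by~\eqref{u}.

Suppose that there is a homotopy equivalence $M_1\to M_2$. By Lemma~\ref{pi1}
it lifts to a homotopy equivalence $F:M\to M$, which is equivariant with
respect to some isomorphism $H_1\to H_2$. Then $F^*$ is an automorphism of the
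ring $H^*(M,\ZE)$ which intertwines the action of $H_2$ with that of~$H_1$. By
Proposition~\ref{blocks}, it permutes the three lattices $\Lambda_i$. It must
take the one on which $H_2$ acts trivially modulo~2 to the one on which $H_1$
does so. Thus $F^*\Lambda_2=\Lambda_3$, and $F^*$ identifies the $H_2$-fixed
vectors in $\Lambda_2$ with the $H_1$-fixed vectors in~$\Lambda_3$. This
contradicts the previous paragraph.
\end{proof}

\begin{cor}
The homotopy type of a compact $G_2$-manifold is not determined by its
fundamental group together with the spectra of all natural operators, twisted
by all flat unitary bundles. In particular, it is not determined by the
fundamental group, the Betti numbers, the volume, and the $\eta$-invariants and
analytic torsions of all such bundles, or by adding to these the invariant
$\bar\nu$ of~\cite{CGN}.
\end{cor}

\begin{remarks}
(i) The examples come in a family. We may multiply all the $x_i$ by one
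positive constant in~\eqref{phi0}, all the $y_i$ by a second, and $z$ by a
third. The resulting flat $G_2$-structure is still preserved by $\Gamma$, $G$
and~$\rho$, and the proof is unchanged. Together with $t$, this gives four
parameters. The moduli spaces of torsion-free $G_2$-structures on $M_1$ and
$M_2$ have dimension~16, and we make no claim about the spectra away from this
family.

(ii) The asymmetry in~\eqref{data} is essential to the construction. If we had
resolved $S_i^{pq}$ using $dy_i$, then $\rho$ would have preserved the
resolution data, and we could have arranged for the two quotients to be
isometric. With the choice made here, $M_1$ and $M_2$ are two different
resolutions of one orbifold, and their spectra agree exactly for each
small~$t$, not merely in the limit.

(iii) The method needs a non-trivial fundamental group. We do not know whether
two simply-connected $G_2$-manifolds can be isospectral without being
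isometric.
\end{remarks}

\end{document}
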